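\documentclass[12pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}

\title{Conjugacy Classes of Unitriangular Groups and Kirillov's
Conjecture on Euler and Springer Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $k(U_n(q))$ be the number of conjugacy classes of the group of
$n\times n$ unitriangular matrices over $\F_q$. Kirillov conjectured
that $k(U_n(2))$ is at least the Euler number $E_{n+1}$ and that
$k(U_n(3))$ is at least the Springer number $S_n$. We prove both
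inequalities for all $n$, as cases of one inequality valid over every
finite field: $k(U_n(q))$ is at least the coefficient of $x^n/n!$ in
$(1-\sin((q-1)x))^{-1/(q-1)}$. The difference is divisible by
$(q-1)^5(q+1)$ and vanishes exactly when $n\le5$. We also bound a
finer count of coadjoint orbits by the individual entries of the
Euler--Bernoulli triangle. The proofs rest on an exact identity for
the number of indecomposable orbits of the Borel subgroup.
\end{abstract}

\section{Introduction}
\label{introsec}

Let $U_n(q)$ be the group of upper triangular $n\times n$ matrices over
the finite field $\F_q$ with ones on the diagonal, and let $k(U_n(q))$
be its number of conjugacy classes. The study of this number goes back
to Higman~\cite{hig}, who gave a lower bound of the form
$q^{n^2/12+O(n)}$. Vera-L\'opez and Arregi~\cite{VA} computed
$k(U_n(q))$ for $n\le13$, and Pak and Soffer~\cite{PS} extended the
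computation to $n\le16$. No formula for general $n$ is known.

Define the Euler numbers $E_n$ and the Springer numbers $S_n$ by
\[
\sum_{n\ge0}E_n\frac{x^n}{n!}=\sec x+\tan x,
\qquad
\sum_{n\ge0}S_n\frac{x^n}{n!}=\frac1{\cos x-\sin x}.
\]
They count alternating permutations and their signed analogues
(see~\cite{spr,alt}). In his work on the coadjoint orbits of $U_n(q)$
and the Euler--Bernoulli triangle, Kirillov~\cite{kir93,kir95} noticed
that these sequences begin in the same way as the class numbers for
$q=2$ and $q=3$:
\[
\begin{array}{|c|c|c|c|c|c|c|c|c|}
\hline
n&1&2&3&4&5&6&7&8\\
\hline
k(U_n(2))&1&2&5&16&61&275&1430&8506\\
E_{n+1}&1&2&5&16&61&272&1385&7936\\
\hline
k(U_n(3))&1&3&11&57&361&2891&27555&315761\\
S_n&1&3&11&57&361&2763&24611&250737\\
\hline
\end{array}
\]
The agreement ends at $n=6$. Kirillov's conjecture, as recorded
in~\cite{PS}, is that
\begin{equation}
\label{conj}
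k(U_n(2))\ge E_{n+1}\quad\textrm{and}\quad k(U_n(3))\ge S_n
\qquad\textrm{for all }n\ge1.
\end{equation}
The computations of Pak and Soffer confirm this for $n\le16$. They also
point out that a sharpened form of Higman's bound gives the first
inequality for $n\ge43$ and the second for $n\ge30$, since $q^{n^2/12}$
eventually outgrows $n!$. The intermediate values were left open, and
neither argument shows why the two sequences should be related to
$U_n(q)$.

We prove~\eqref{conj} by an argument that is uniform in $n$ and $q$
and uses no computation. Define polynomials $K_n(q)$ by
\begin{equation}
\label{kdef}
\sum_{n\ge0}K_n(q)\frac{x^n}{n!}
:=\bigl(1-\sin((q-1)x)\bigr)^{-1/(q-1)}.
\end{equation}
Then $K_n(2)=E_{n+1}$ and $K_n(3)=S_n$. Theorem~\ref{mainthm} states
that $k(U_n(q))-K_n(q)$ is always a non-negative multiple of
$(q-1)^5(q+1)$, and that it is zero exactly when $n\le5$. (The known
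values of $k(U_5(q))$ and $k(U_6(q))$ are used only for the factor
$(q-1)^5$ and the cases of equality.) Theorem~\ref{trianglethm} splits
the inequality for $q=2$ into $n$ inequalities, one for each non-zero
entry in a row of the Euler--Bernoulli triangle. For fixed $q$ and
large $n$ our bound is weaker than Higman's; its point is that it holds
for every $n$.

The reason for the inequality becomes visible after taking a logarithm.
Write
\[
\log\sum_{n\ge0}k(U_n(q))\frac{x^n}{n!}
=\sum_{n\ge1}(q-1)^{n-1}c_n(q)\frac{x^n}{n!}.
\]
The published values of $k(U_n(q))$ give the following table:
\[
\begin{array}{|c|l|c|}
\hline
n&c_n(q)&E_{n-1}\\
\hline
1,2,3&1&1\\
4&2&2\\
5&5&5\\
6&16+(q+1)&16\\
7&61+8(q+1)&61\\
8&272+(4q+62)(q+1)&272\\
\hline
\end{array}
\]
Thus the Euler numbers are present for every $q$, and the excess is a
multiple of $q+1$. In Sections~\ref{categorysec} and~\ref{expsec} we
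show that $c_n(q)$ counts indecomposable orbits of the Borel subgroup,
which play the part that connected graphs play among all graphs. In
Section~\ref{refinesec} we forget the first line of the flag. Each
orbit that remains indecomposable is then obtained in exactly $q+1$
ways. The other indecomposable orbits fall into two pieces, and every
possible pair of pieces occurs exactly once. This produces the
recurrence of the Euler numbers.

The material of Sections~\ref{categorysec} and~\ref{expsec} is known in
other forms. Krull--Schmidt decompositions for matrix problems of this
kind are treated by Sergeichuk~\cite{ser}, and connected canonical
matrices are used to count classes of $U_n(q)$ in~\cite{VA,VAOV}.
Lemma~\ref{translationlem} is a version of the codimension one step in
Kirillov's orbit method~\cite{kirbook}. The new ingredient is the count
in Proposition~\ref{refineprop}.

\section{Coadjoint Orbits and Filtered Spaces}
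\label{categorysec}

Let $B_n$ be the group of invertible upper triangular matrices over
$\F_q$, and let $\fu_n$ be the algebra of strictly upper triangular
matrices. The map $x\mapsto1+x$ identifies the conjugation orbits of
$U_n(q)$ on $\fu_n$ with the conjugacy classes. A linear automorphism
has as many fixed points on $\fu_n$ as on the dual space $\fu_n^*$. By
Burnside's Lemma, $k(U_n(q))$ is therefore the number of
$U_n(q)$-orbits on $\fu_n^*$. We will need direct sums of such orbits,
also for partial flags, so we make them the objects of a category.

Let $I$ be a non-empty finite set of positive integers. An
\emph{$I$-filtered space} is a finite-dimensional $\F_q$-vector space
$V$ with a weakly increasing family of subspaces $(V_i)_{i\in I}$, the
last of which is $V$. Write $V_{<i}$ for the subspace preceding $V_i$,
or for $0$ if $i$ is the least element of $I$. The \emph{type} of $V$
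is the sequence $(\dim V_i/V_{<i})_{i\in I}$. Its \emph{support} is the
set of $i$ with $V_i\ne V_{<i}$, and $V$ is \emph{thin} if all entries
of its type are at most $1$. For two $I$-filtered spaces put
\[
N(V,W):=\{x:V\to W \textrm{ linear}\;:\;xV_i\subseteq W_{<i}
\textrm{ for all }i\in I\}.
\]

An object of the category $\cC_I$ is a pair $X=(V,f)$, where $V$ is an
$I$-filtered space and $f$ is a linear form on $N(V,V)$. We also write
$X_i$ for $V_i$. A morphism $(V,f)\to(W,g)$ is a linear map $a:V\to W$
such that $aV_i\subseteq W_i$ for all $i$ and
\[
f(xa)=g(ax)\qquad\textrm{for all }x\in N(W,V).
\]
Linear combinations and composites of morphisms are morphisms. The
isomorphisms are the isomorphisms $a$ of filtered spaces with
$f(x)=g(axa^{-1})$ for all $x\in N(V,V)$. In particular, with
$[n]:=\{1,\dots,n\}$, the isomorphism classes of objects of type
$(1^n)$ in $\cC_{[n]}$ correspond to the $B_n$-orbits on $\fu_n^*$.

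The direct sum of $(V,f)$ and $(W,g)$ is the filtered space $V\oplus W$
with the form
\[
\begin{pmatrix}x_{11}&x_{12}\\x_{21}&x_{22}\end{pmatrix}
\longmapsto f(x_{11})+g(x_{22}).
\]
The inclusions and projections are morphisms, so $\cC_I$ is additive.

\begin{lem}
\label{kslem}
Every object of $\cC_I$ is a direct sum of indecomposable objects, which
are unique up to isomorphism and order. The endomorphism algebra of an
indecomposable object is local.
\end{lem}

\begin{proof}
Let $e$ be an idempotent endomorphism of $(V,f)$. Then
$V=eV\oplus(1-e)V$ as filtered spaces. For $x\in N(V,V)$ we have
$f(ex(1-e))=f(x(1-e)e)=0$, and likewise $f((1-e)xe)=0$. Hence $(V,f)$ is
the direct sum of its restrictions to $eV$ and $(1-e)V$. So idempotents
split in $\cC_I$. Since the morphism spaces are finite-dimensional, the
Krull--Schmidt Theorem applies.
\end{proof}

If $X_i/X_{<i}$ is a line, the action on this line is an algebra
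homomorphism $\chi_i:\End(X)\to\F_q$. A local algebra has at most one
such homomorphism. Hence
\begin{equation}
\label{chieq}
\textrm{if $X$ is indecomposable, then all the $\chi_i$ are equal.}
\end{equation}

\section{An Exponential Formula for $k(U_n(q))$}
\label{expsec}

Let $c_n=c_n(q)$ be the number of isomorphism classes of indecomposable
objects of type $(1^n)$ in $\cC_{[n]}$. Clearly $c_1=c_2=1$. Indices
outside the support of an object can be deleted, so for each non-empty
$S\subseteq I$ there are $c_{|S|}$ classes of thin indecomposable
objects of $\cC_I$ with support $S$. The next proposition shows that
these are the numbers of Section~\ref{introsec}. Let $\Pi_n$ denote the
set of set partitions of $[n]$.

\begin{prop}
\label{expprop}
If an object of type $(1^n)$ has $\ell$ indecomposable summands, then
the corresponding $B_n$-orbit is the union of $(q-1)^{n-\ell}$ orbits of
$U_n(q)$. Consequently
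\begin{equation}
\label{partitionsum}
k(U_n(q))=\sum_{\pi\in\Pi_n}\;\prod_{S\in\pi}(q-1)^{|S|-1}c_{|S|},
\end{equation}
and
\[
\sum_{n\ge0}k(U_n(q))\frac{x^n}{n!}
=\exp\sum_{n\ge1}(q-1)^{n-1}c_n\frac{x^n}{n!}.
\]
\end{prop}

\begin{proof}
Let $X$ have type $(1^n)$. The supports of its indecomposable summands
form a set partition $\pi$ of $[n]$ with $\ell$ blocks. Since $U_n(q)$
is normal in $B_n$, the number of $U_n(q)$-orbits in question is the
index of the image of
\[
(\chi_1,\dots,\chi_n):\Aut(X)\to B_n/U_n(q)=(\F_q^\times)^n.
\]
If $i$ lies in the support of the summand $A$, then $\chi_i(a)$ depends
only on the component $A\to A$ of $a$. By~\eqref{chieq}, every element
of the image is constant on the blocks of $\pi$. Scaling the summands
separately gives all such elements, so the index is $(q-1)^{n-\ell}$.

By Lemma~\ref{kslem}, an isomorphism class of type $(1^n)$ is the same
as a set partition together with a thin indecomposable class on each
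block. This proves Equation~\eqref{partitionsum}. The last identity is
the Exponential Formula~\cite[Section 5.1]{sta}.
\end{proof}

\section{Refinements of a Partial Flag}
\label{refinesec}

In this section $n\ge3$ and $I=\{2,\dots,n\}$. Forgetting the subspace
$V_1$ and restricting the form defines an additive functor
$\rho:\cC_{[n]}\to\cC_I$. It sends objects of type $(1^n)$ to objects of
type $(2,1^{n-2})$.

Fix an object $X=(V,f)$ of $\cC_I$ of type $(2,1^{n-2})$. Thus $V_2$ is
a plane and $f$ is a form on
\[
\fn:=\{x\;:\;xV_2=0,\ xV_j\subseteq V_{j-1}\textrm{ for }j\ge3\}.
\]
A \emph{refinement} of $X$ is an isomorphism class of objects $Y$ of
type $(1^n)$ with $\rho Y\cong X$. For a line $L\subset V_2$ put
\[
\fu_L:=\{x\;:\;xL=0,\ xV_2\subseteq L,\ xV_j\subseteq V_{j-1}
\textrm{ for }j\ge3\}.
\]
Then $\fn$ is a hyperplane in $\fu_L$ that contains all products of two
elements of $\fu_L$. So $f$ has $q$ extensions to $\fu_L$. By the
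description of isomorphisms in Section~\ref{categorysec}, the
refinements of $X$ correspond to the $\Aut(X)$-orbits on pairs $(L,g)$,
where $g$ is an extension of $f$ to $\fu_L$.

Our aim is to count the indecomposable refinements. We first discard
the objects that have none.

\begin{lem}
\label{discardlem}
If $X$ has an indecomposable refinement, then either
\begin{enumerate}
\item[(a)] $X$ is indecomposable, or
\item[(b)] $X=A\oplus A'$, where $A$ and $A'$ are thin and
indecomposable and $\dim A_2=\dim A'_2=1$.
\end{enumerate}
\end{lem}

\begin{proof}
In every other case $X=X'\oplus X''$ with $X''\ne0$ and $X''_2=0$. Any
line $L\subset V_2$ then lies in $X'$, so the refined flag is compatible
with the decomposition. The off-diagonal blocks of $\fu_L$ kill $V_2$,
so they lie in $\fn$, and every extension of $f$ vanishes on them. Hence
every refinement is decomposable.
\end{proof}

For the rest of the section assume that (a) or (b) holds. Let $R$ be the
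image of the restriction map from $\End(X)$ to the algebra of linear
endomorphisms of $V_2$. A surjection of finite-dimensional algebras is
surjective on units, so $\Aut(X)$ acts on $V_2$ through the full group
$R^\times$.

\begin{lem}
\label{algebralem}
In case (a), $R$ is $\F_q$ or $\F_q+\F_q\varepsilon$ with
$\varepsilon\ne0$ nilpotent. In case (b), $R$ is the algebra of
diagonal, of upper triangular, or of lower triangular matrices with
respect to $V_2=A_2\oplus A'_2$. In both cases, if $a\in\End(X)$ is
nilpotent on $V_2$, then $\chi_j(a)=0$ for all $j\ge3$.
\end{lem}

\begin{proof}
In case (a), $\End(X)$ is local, and its maximal ideal is the kernel of
each $\chi_j$ with $j\ge3$. So $R$ is the sum of the scalars and a
nilpotent ideal, and a nilpotent algebra of $2\times2$ matrices has
dimension at most $1$. If $a$ is nilpotent on $V_2$, then it is not
invertible, so $\chi_j(a)=0$.

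In case (b), $R$ contains the two diagonal matrix units and is therefore
spanned by matrix units. Suppose it contains all four. Then there are
morphisms $A\to A'\to A$ whose composite is the identity on $A_2$. The
composite is not nilpotent, so it is invertible, and $A\cong A'$. This
is impossible, because $n$ lies in the support of exactly one of $A$
and $A'$. Thus $R$ is diagonal or triangular, and its nilpotent elements
have zero diagonal. By~\eqref{chieq} applied to $A$ and $A'$, each
$\chi_j(a)$ equals a diagonal entry of $a|_{V_2}$.
\end{proof}

Call a line $L\subset V_2$ \emph{special} if it is the image of a
non-zero nilpotent element of $R$. For any line $L$, put
$J_L:=\End(X)\cap\fu_L$. Then $1+J_L$ is a subgroup of $\Aut(X)$ that
fixes $L$.

\begin{lem}
\label{translationlem}
The group $1+J_L$ acts trivially on the $q$ extensions of $f$ to $\fu_L$
if $L$ is special, and transitively if $L$ is not special.
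\end{lem}

\begin{proof}
Define an alternating form on $\fu_L$ by $\omega(y,x):=f(yx-xy)$. By the
definition of a morphism, $J_L$ is the orthogonal complement of $\fn$
with respect to $\omega$. Let $g$ be an extension of $f$, and let
$y\in J_L$ and $x\in\fu_L$. Put $x':=x(1+y)^{-1}$. Then
$(1+y)x(1+y)^{-1}-x=yx'-x'y$ and $x'-x\in\fn$, so
\[
g\bigl((1+y)x(1+y)^{-1}\bigr)=g(x)+\omega(y,x')=g(x)+\omega(y,x).
\]
The group therefore acts by the translations $\omega(y,\cdot)$ with
$y\in J_L$, and these form a vector space over $\F_q$. The action is
trivial if $J_L$ equals the radical of $\omega$, and transitive
otherwise.

An element of $J_L$ outside $\fn$ restricts to a nilpotent map on $V_2$
with image $L$. Conversely, an endomorphism of $X$ with such a
restriction lies in $\fu_L$, by the last statement of
Lemma~\ref{algebralem}. So $L$ is special if and only if
$J_L\not\subseteq\fn$.

Suppose that $z\in J_L\setminus\fn$. Then $\fu_L=\fn+\F_qz$, and $z$ is
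orthogonal to both summands. Thus $z$ lies in the radical. Every element
of $J_L$ is then orthogonal to $\fn$ and to $z$, so $J_L$ is the
radical. Suppose instead that $J_L\subseteq\fn$. Then the radical is
contained in the hyperplane $\fn$, so the orthogonal complement $J_L$ of
$\fn$ has dimension one more than the radical.
\end{proof}

\begin{prop}
\label{refineprop}
In case (a), $X$ has exactly $q+1$ indecomposable refinements. In case
(b), it has exactly one. If in case (b) there is a special line, then
that refinement is given by a pair $(L,g)$ with $L$ special.
\end{prop}

\begin{proof}
By Lemma~\ref{translationlem}, each $R^\times$-orbit of non-special lines
gives exactly one refinement.

Consider case (a). All refinements are indecomposable, because $\rho$ is
additive. If $R=\F_q$, there are $q+1$ orbits of lines and none is
special. If $R=\F_q+\F_q\varepsilon$, the image $L$ of $\varepsilon$ is
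the only special line, and the other $q$ lines form one orbit. By
Lemma~\ref{algebralem}, every automorphism of $X$ is a scalar times an
element of $1+J_L$. So $L$ gives $q$ refinements, and the total is again
$q+1$.

Consider case (b). We first show that there are three refinements in
all. If $R$ is diagonal, no line is special and there are three orbits
of lines, namely $A_2$, $A'_2$, and the remaining $q-1$ lines. If $R$ is
triangular, one of $A_2$ and $A'_2$ is the only special line $L$, and
the other $q$ lines form one orbit. By Lemma~\ref{algebralem}, $\Aut(X)$
is generated by $1+J_L$ and the maps that scale $A$ and $A'$ separately.
Choose $e\in\fu_L\setminus\fn$ in an off-diagonal block. An extension $g$
is determined by $g(e)$, and the scalings multiply $g(e)$ by arbitrary
non-zero scalars. So $L$ gives two refinements, according to whether
$g(e)$ vanishes, and the total is again three.

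Next we count the decomposable refinements. By Lemma~\ref{kslem}, such a
refinement has the form $Y\oplus Y'$ with $\rho Y\cong A$ and
$\rho Y'\cong A'$. The support of $Y$ contains exactly one of the
indices $1$ and $2$, and $Y$ is determined by $A$ and this index. The
same holds for $Y'$, with the other index. Both choices occur, with
$L=A_2$ and $L=A'_2$ respectively. They give different set partitions of
$[n]$, as one sees from the block containing $n$. So exactly two of the
three refinements are decomposable. When $R$ is triangular, one of these
two comes from the non-special orbit, which proves the last statement.
\end{proof}

\section{$k(U_n(q))$ and the Euler Numbers}
\label{eulersec}

For $n\ge3$, let $d_n=d_n(q)$ be the number of isomorphism classes of
indecomposable objects of type $(2,1^{n-2})$. Summing
Proposition~\ref{refineprop} over all $X$ gives the following identity.

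\begin{thm}
\label{recurrencethm}
For $n\ge3$,
\begin{equation}
\label{recurrence}
c_n=(q+1)\,d_n+\sum_{j=0}^{n-3}\binom{n-3}{j}c_{j+2}\,c_{n-2-j}.
\end{equation}
For every $n\ge1$, the difference $c_n-E_{n-1}$ is a non-negative
multiple of $q+1$.
\end{thm}

\begin{proof}
Each indecomposable class of type $(1^n)$ refines exactly one class $X$,
which satisfies (a) or (b) by Lemma~\ref{discardlem}. The classes in
case (a) contribute $(q+1)d_n$, and each class in case (b) contributes
$1$. In case (b), name the summands so that the support of $A$ contains
$n$. This support consists of $2$, $n$, and some number $j$ of elements
of $\{3,\dots,n-1\}$. The support of $A'$ consists of $2$ and the
remaining $n-3-j$ elements. By Lemma~\ref{kslem}, the sum in
Equation~\eqref{recurrence} is the number of classes in case (b).

By Equation~\eqref{eulerrec} in the appendix, the numbers $E_{n-1}$
satisfy Equation~\eqref{recurrence} with the term $(q+1)d_n$ removed.
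Since $c_1=E_0$ and $c_2=E_1$, induction gives both $c_n\ge E_{n-1}$ and
$c_n\equiv E_{n-1}\pmod{q+1}$.
\end{proof}

For example, the table in Section~\ref{introsec} gives $d_3=d_4=d_5=0$,
$d_6=1$, $d_7=7$ and $d_8=4q+48$. We can now prove the main result.

\begin{thm}
\label{mainthm}
For every $n\ge1$ and every prime power $q$,
\[
k(U_n(q))\ge K_n(q).
\]
The difference is divisible by $(q-1)^5(q+1)$, and it is zero if and
only if $n\le5$.
\end{thm}

\begin{proof}
Put $v:=q-1$. By Equation~\eqref{logeq},
\[
(1-\sin vx)^{-1/v}=\exp\sum_{n\ge1}v^{n-1}E_{n-1}\frac{x^n}{n!}.
\]
So $K_n(q)$ is the sum in Equation~\eqref{partitionsum} with each $c_m$
replaced by $E_{m-1}$, and
\begin{equation}
\label{difference}
k(U_n(q))-K_n(q)=\sum_{\pi\in\Pi_n}v^{\,n-|\pi|}
\left(\prod_{S\in\pi}c_{|S|}-\prod_{S\in\pi}E_{|S|-1}\right),
\end{equation}
where $|\pi|$ is the number of blocks. By Theorem~\ref{recurrencethm},
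each expression in parentheses is a non-negative multiple of $q+1$. This
proves the inequality.

For the remaining statements we use the values
\begin{align*}
k(U_5(q))&=1+10v+25v^2+20v^3+5v^4,\\
k(U_6(q))&=1+15v+65v^2+105v^3+70v^4+18v^5+v^6
\end{align*}
from~\cite{VA,PS}. The first equals $K_5(q)$. Hence all terms in
Equation~\eqref{difference} vanish for $n=5$, and $c_m=E_{m-1}$ for
$m\le5$. The second equals $K_6(q)+v^5(q+1)$, so $c_6>E_5$. For general
$n$, a partition $\pi$ can therefore contribute to
Equation~\eqref{difference} only if it has a block with at least six
elements, and then $n-|\pi|\ge5$. If $n\ge6$, any partition with a block
of size six contributes a positive amount.
\end{proof}

\begin{cor}[Kirillov's conjecture]
\label{kirillovcor}
For all $n\ge1$ we have $k(U_n(2))\ge E_{n+1}$ and $k(U_n(3))\ge S_n$.
Both inequalities are strict for $n\ge6$. The first difference is
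divisible by $3$ and the second by $128$.
\end{cor}

\begin{proof}
For $q=2$, the series in Equation~\eqref{kdef} is $1/(1-\sin x)$, the
derivative of $\sec x+\tan x$. For $q=3$, it is
$(1-\sin2x)^{-1/2}=1/(\cos x-\sin x)$.
\end{proof}

The congruence in Theorem~\ref{recurrencethm} makes the comparison with
connected graphs precise. Attach to $f\in\fu_n^*$ the graph on $[n]$ that
joins $i<j$ when $f(e_{ij})\ne0$, where $e_{ij}$ is a matrix unit. By a
theorem of Mallows and Riordan~\cite{MR}, the number of forms with a
connected graph is $(q-1)^{n-1}I_n(q)$, where $I_n$ is the inversion
enumerator of trees on $n$ labeled vertices. Kreweras~\cite{kre} showed
that $I_n(-1)=E_{n-1}$. Hence $c_n(q)\equiv I_n(q)\pmod{q+1}$.

\section{The Euler--Bernoulli Triangle}
\label{trianglesec}

The entries of the Euler--Bernoulli triangle are the Entringer numbers
$E(n,i)$ for $0\le i\le n$, which are recalled in
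Appendix~\ref{appendixsec}. The entries of row $n$ add up to $E_{n+1}$.
We now show that each entry is by itself a lower bound for a number of
orbits.

The \emph{pivot} of $f\in\fu_n^*$ is the least $i<n$ with
$f(e_{in})\ne0$, or $n$ if there is no such $i$. More generally, let
$(V,f)$ be an object whose last index is $n$, with $\dim V/V_{<n}=1$.
Choose a linear form $\eta$ on $V$ with kernel $V_{<n}$, and put
\[
\lambda(w):=f(w\otimes\eta)\qquad(w\in V_{<n}),
\]
where $w\otimes\eta$ is the map $u\mapsto\eta(u)w$. The pivot is the least
$i<n$ with $\lambda(V_i)\ne0$, or $n$ if $\lambda=0$. This description
shows that the pivot is invariant under isomorphism, and that the pivot
of a direct sum is the pivot of the summand whose support contains $n$.
For $n\ge3$ the functor $\rho$ does not change $\lambda$.

Let $k(n,i)$ be the number of $U_n(q)$-orbits on $\fu_n^*$ with pivot
$i$, and let $c(n,i)$ be the number of indecomposable classes of type
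$(1^n)$ with pivot $i$. We write $F\succeq F'$ if all coefficients of the
power series $F-F'$ are non-negative. As in the appendix, put
\[
Z(x):=\sec x+\tan x,\qquad G(x,y):=\frac{\sin x+\cos y}{\cos(x+y)}.
\]

\begin{prop}
\label{pivotprop}
We have
\[
C(x,y):=\sum_{a,b\ge0}c(a+b+2,\,a+1)\frac{x^ay^b}{a!\,b!}
\;\succeq\;G(x,y).
\]
\end{prop}

\begin{proof}
We will show that
\begin{equation}
\label{threeineq}
C(0,y)\succeq1,\qquad
\partial_xC(0,y)\succeq Z(y),\qquad
\partial_x^2C\succeq Z(x+y)\,\partial_xC.
\end{equation}
By Lemma~\ref{entringerlem}, $G$ satisfies all three with equality. Since
$Z$ has non-negative coefficients, the proposition then follows by
induction on the degree in $x$.

The first inequality holds because $c(2,1)=1$. For the other two we find
the pivot of the indecomposable refinement of $X=(V,f)=A\oplus A'$ in
case (b) of Section~\ref{refinesec}, where the support of $A$ contains
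$n$.

Suppose that $A$ has support $\{2,n\}$. Then $\lambda$ vanishes on
$A'_2$ but not on $A_2$. Extend $\lambda$ to a linear form on $V$, and let
$w$ span $A'_2$. Choose $u\in V$ such that $\xi(u)=f(w\otimes\xi)$ for all
linear forms $\xi$ that vanish on $V_2$, and put
\[
z:=w\otimes\lambda+u\otimes\eta.
\]
This map preserves each $V_j$ with $j\ge2$. For $t\in\fn$ we have $tw=0$
and $\eta t=0$, so
\[
f(zt)=f(w\otimes\lambda t)=\lambda(tu)=f(tu\otimes\eta)=f(tz).
\]
Thus $z\in\End(X)$. Its restriction to $V_2$ is nilpotent with image
$A'_2$, so $A'_2$ is the special line. By Proposition~\ref{refineprop},
the indecomposable refinement has $V_1=A'_2$, and its pivot is $2$. There
are $c_{n-2}$ choices for $A'$. Hence $c(n,2)\ge c_{n-2}\ge E_{n-3}$ for
$n\ge3$, which is the second inequality in~\eqref{threeineq}.

Suppose instead that $A$ has pivot $i$ with $3\le i<n$. Then every
refinement has pivot $i$. The support of $A$ consists of $2$, $i$ and
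$n$, together with $a$ indices strictly between $2$ and $i$ and $b$
indices strictly between $i$ and $n$. Counting the choices of $A$ and
$A'$ gives
\[
c(n,i)\ge\sum_{a=0}^{i-3}\sum_{b=0}^{n-1-i}
\binom{i-3}{a}\binom{n-1-i}{b}\,c(a+b+3,\,a+2)\;c_{n-3-a-b}.
\]
Together with $c_m\ge E_{m-1}$, this is the third inequality
in~\eqref{threeineq}.
\end{proof}

\begin{thm}
\label{trianglethm}
For every prime power $q$, with $v=q-1$,
\[
\sum_{a,b\ge0}k(a+b+2,\,a+1)\frac{x^ay^b}{a!\,b!}
\;\succeq\;v\,G(vx,vy)\,\bigl(1-\sin(vx+vy)\bigr)^{-1/v}.
\]
In particular, if $q=2$, then $k(n,i)\ge E(n,i)$ for $1\le i\le n$.
\end{thm}

\begin{proof}
An object of type $(1^n)$ with pivot $i<n$ is, in a unique way, the direct
sum of an indecomposable object with pivot $i$ whose support contains $i$
and $n$, and an arbitrary thin object on the remaining indices. By
Proposition~\ref{expprop}, the series on the left equals
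\[
v\,C(vx,vy)\sum_{m\ge0}k(U_m(q))\frac{(x+y)^m}{m!}.
\]
Proposition~\ref{pivotprop} and Theorem~\ref{mainthm} give the first
claim.

For $q=2$ the lower bound is $G(x,y)Z'(x+y)$, which equals
$\partial_x\partial_yG$ by Lemma~\ref{entringerlem}. The coefficient of
$x^ay^b/(a!\,b!)$ in this series is $E(a+b+2,a+1)$. This proves the second
claim for $i<n$. Forms with pivot $n$ are the same as forms on
$\fu_{n-1}$, so $k(n,n)=k(U_{n-1}(2))\ge E_n=E(n,n)$.
\end{proof}

For instance, the $61$ coadjoint orbits of $U_5(2)$ must be distributed
among the pivots $1,\dots,5$ exactly as $5,10,14,16,16$, the fifth row of
the triangle.

\appendix
\section{Euler and Entringer numbers}
\label{appendixsec}

Here we collect the identities used above; see~\cite{alt} for background.
The series $Z(x)=\sec x+\tan x=\cos x/(1-\sin x)$ satisfies
\[
Z'=Z\sec x=\frac1{1-\sin x}=\frac{1+Z^2}2,\qquad Z''=ZZ'.
\]
Comparing coefficients in the last equation gives
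\begin{equation}
\label{eulerrec}
E_{n-1}=\sum_{j=0}^{n-3}\binom{n-3}{j}E_{j+1}E_{n-3-j}
\qquad(n\ge3),
\end{equation}
with $E_0=E_1=1$. Integrating $Z$ gives
\begin{equation}
\label{logeq}
\sum_{n\ge1}E_{n-1}\frac{x^n}{n!}=-\log(1-\sin x).
\end{equation}

The Entringer numbers are defined by $E(0,0)=1$, by $E(n,0)=0$ for
$n\ge1$, and by
\[
E(n,i)=E(n,i-1)+E(n-1,n-i)\qquad(1\le i\le n).
\]

\begin{lem}
\label{entringerlem}
The series $G(x,y)=(\sin x+\cos y)/\cos(x+y)$ has the expansion
\[
G(x,y)=\sum_{a,b\ge0}E(a+b,a)\frac{x^ay^b}{a!\,b!}.
\]
In particular $E(n,n)=E_n$. Moreover $G(0,y)=1$ and
\[
\partial_xG(0,y)=Z(y),\qquad
\partial_x^2G=Z(x+y)\,\partial_xG,\qquad
\partial_x\partial_yG=Z'(x+y)\,G.
\]
\end{lem}

\begin{proof}
The definition of the Entringer numbers says that their generating
function is the unique series $F$ with $F(0,y)=1$ and
$(\partial_x-\partial_y)F(x,y)=F(y,x)$. The series $G$ has both
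properties. Setting $y=0$ gives $E(n,n)=E_n$.

By the addition formula for the sine, $G=Z(x+y)\cos y-\sin y$. Hence
$\partial_xG=Z'(x+y)\cos y$. The three remaining identities follow from
$Z'(y)\cos y=Z(y)$ and $Z''=ZZ'$.
\end{proof}

\end{document}
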